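\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\title{The optimal rate of proportionality on a Lorentzian class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much the Hodge index theorem says about two nef classes that are almost proportional.
(1) We give a complete system of inequalities for the ratios of their degrees along a flag of nef classes on a Lorentzian class.
(2) We deduce a Bonnesen--Diskant type inequality on every Lorentzian class of dimension $d$, and we prove that the optimal exponent in the stability of the Brunn--Minkowski inequality is exactly $2^{1-d}$. In particular, the Figalli--Maggi--Pratelli type estimate conjectured by Hu and Xiao for Lorentzian classes holds for $d=2$ and fails for every $d\geq 3$.
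(3) We also settle their three conjectures on numerical dimensions and kernel faces of movable classes. The pullback conjecture holds for every K\"ahler fibration, while the submodularity and Hall--Rado conjectures are false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lorentzian classes}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $\Omega\in H^{n-d,n-d}(X,\mathbb R)$, with $d\geq2$. For real $(1,1)$-classes we write
$$(x_1\cdots x_d)=x_1\cdots x_d\cdot\Omega,\qquad |x|=(x^d).$$
Following Hu and Xiao \cite{HX}, we call $\Omega$ a \emph{Lorentzian class of dimension $d$} if it has the following property:
\begin{quote}
(\textbf{HIT}) \emph{For all K\"ahler classes $\omega_1,\dots,\omega_d$, we have $(\omega_1\cdots\omega_d)>0$, and the form $(x,y)\mapsto(x\,y\,\omega_3\cdots\omega_d)$ on $H^{1,1}(X,\mathbb R)$ has exactly one positive eigenvalue.}
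\end{quote}
It is \emph{strictly Lorentzian} if these forms are nondegenerate. Irreducible subvarieties give Lorentzian classes, and so do many reducible cycles, such as the Bergman classes of matroids.

A nef class $\alpha$ is \emph{big on $\Omega$} if $|\alpha|>0$. For two such classes, (\textbf{HIT}) makes the sequence $s_i=(\alpha^i\beta^{d-i})$ log-concave, and therefore
\begin{equation}\tag{\textbf{BM}}
|\alpha+\beta|^{1/d}\geq|\alpha|^{1/d}+|\beta|^{1/d}.
\end{equation}

\subsection{Motivation}
Teissier \cite{Tei} asked for the equality case of (\textbf{BM}), and for a quantitative form of it modelled on Bonnesen's inequality. On a projective variety, Boucksom, Favre and Jonsson \cite{BFJ} obtained both by proving the analogue of Diskant's inequality. Fu and Xiao \cite{FX} treated the equality case on K\"ahler manifolds. These proofs use sections of line bundles or Monge--Amp\`ere equations. Hu and Xiao \cite{HX} showed that the equality case needs nothing beyond (\textbf{HIT}). This leads to the question:
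\begin{quote}
\centering\emph{What rate of proportionality does the Hodge index theorem force?}
\end{quote}

We use the quantities introduced in \cite{HX}. The Brunn--Minkowski deficit, the Khovanskii--Teissier deficit and the relative size are
$$B=\frac{|\alpha+\beta|^{1/d}}{|\alpha|^{1/d}+|\beta|^{1/d}}-1,\qquad
K=\frac{(\alpha^{d-1}\beta)}{|\alpha|^{(d-1)/d}|\beta|^{1/d}}-1,\qquad
\sigma=\max\left\{\frac{|\alpha|}{|\beta|},\frac{|\beta|}{|\alpha|}\right\}^{1/d}.$$
Write $x\preceq y$ if $((y-x)\gamma_1\cdots\gamma_{d-1})\geq0$ for all nef classes $\gamma_j$. The failure of proportionality is measured in three ways.
\begin{itemize}
\item The ratio of the radii $r=\sup\{t:t\beta\preceq\alpha\}$ and $R=\inf\{t:\alpha\preceq t\beta\}$.
\item The Alexandrov--Fenchel deficit with respect to a K\"ahler class $\omega$,
$$A=\left(1-\frac{(\alpha^2\omega^{d-2})(\beta^2\omega^{d-2})}{(\alpha\beta\omega^{d-2})^2}\right)^{1/2}.$$
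\item The asymmetry index $F_\Omega=1-\sup|\gamma|/|\beta|$. Here $\alpha$ is first rescaled so that $|\alpha|=|\beta|$, and $\gamma$ runs over the nef classes, big on $\Omega$, with $\gamma\preceq\alpha$ and $\gamma\preceq\beta$.
\end{itemize}
The estimates obtained in \cite{HX} on a general Lorentzian class have exponents that decay exponentially with $d$. On an irreducible projective variety, Diskant's inequality gives the exponent $1/d$. For convex bodies, Figalli, Maggi and Pratelli \cite{FMP} proved that the asymmetry index satisfies an estimate with exponent $1/2$. Hu and Xiao conjectured \cite[Conjecture 6.27]{HX} that the same holds on every Lorentzian class:
\begin{equation}\tag{$\mathbf{FMP}_\Omega$}
F_\Omega\leq c(d)\,(\sigma B)^{1/2}.
\end{equation}
We show that the exponential loss is real, and we find its exact size.

\subsection{The main results}

\subsubsection{A complete system of inequalities}
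Let $\alpha,\beta,\gamma_1,\dots,\gamma_{d-1}$ be nef and big on $\Omega$. Their \emph{pattern} is the triangular array
$$\rho_{k,i}=\frac{(\alpha^{i+1}\,\beta^{d-1-k-i}\,\gamma_1\cdots\gamma_k)}{(\alpha^{i}\,\beta^{d-k-i}\,\gamma_1\cdots\gamma_k)},\qquad k,i\geq0,\quad k+i\leq d-1.$$
Row $0$ consists of the ratios $s_{i+1}/s_i$, so it determines $B$, $K$ and $\sigma$. Row $d-1$ has a single entry. As the $\gamma_j$ vary, the infimum of this entry is $r$ and its supremum is $R$.

\begin{thrmx}\label{A}
Every pattern on a Lorentzian class satisfies
\begin{equation}\tag{\textbf{P}}
\frac{\rho_{k,i+1}}{\rho_{k+1,i}}+\frac{\rho_{k+1,i}}{\rho_{k,i}}\leq2\qquad(k+i\leq d-2).
\end{equation}
Conversely, every positive array that satisfies all these inequalities strictly is a pattern on a strictly Lorentzian class in $(\mathbb P^d)^3$. Hence, among positive arrays, the closure of the set of patterns is exactly the set of solutions of \emph{(\textbf{P})}. This set is convex in the coordinates $\log\rho_{k,i}$.
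\end{thrmx}

Each inequality in (\textbf{P}) is a form of Bonnesen's inequality on a surface, and it involves only two adjacent rows. The converse says that (\textbf{HIT}) imposes no further relation between distant rows.

\subsubsection{Stability with the optimal exponent}

\begin{thrmx}\label{B}
Let $\Omega$ be a Lorentzian class of dimension $d$, and let $\alpha,\beta$ be nef and big on $\Omega$. Then
\begin{equation}\label{diskant}
\left(\frac{\sqrt R-\sqrt r}{\sqrt R+\sqrt r}\right)^{2^{d-1}}\leq
\frac{\sqrt{s_1s_{d-1}}-\sqrt{s_0s_d}}{\sqrt{s_1s_{d-1}}+\sqrt{s_0s_d}}.
\end{equation}
Moreover, if $\mathcal D=\min\{K,\sigma B\}$, then
$$A\leq4\,\mathcal D^{2^{1-d}},\qquad 1-\frac rR\leq8\,\mathcal D^{2^{1-d}},\qquad F_\Omega\leq8d\,\mathcal D^{2^{1-d}}.$$
\end{thrmx}

\begin{thrmx}\label{C}
For every $d\geq2$, the exponent $2^{1-d}$ is optimal in each of the three estimates of Theorem \ref{B}, even if the constants may depend on $d$.

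More precisely, let $d\geq3$ and $X=(\mathbb P^d)^4$, with hyperplane classes $H_1,\dots,H_4$. Put $\alpha=H_1$, $\beta=H_2$ and $\omega=\sum H_i$. There are constants $c,C>0$ and effective strictly Lorentzian classes $\Omega_\varepsilon$ of dimension $d$ such that, for all small $\varepsilon>0$,
$$|\alpha|=|\beta|>0,\qquad K,\ B\leq C\varepsilon^{2^{d-1}},\qquad A,\ 1-\frac rR,\ F_{\Omega_\varepsilon}\geq c\,\varepsilon.$$
In particular, $(\mathbf{FMP}_\Omega)$ holds for $d=2$ and fails for every $d\geq3$.
\end{thrmx}

Theorem \ref{C} also shows that the exponent in the estimate $K\geq c(d)A^{2^{d-2}}$ of \cite[Theorem 6.19]{HX} must be changed to $2^{d-1}$; see Remark \ref{slip}. In the opposite direction, \cite[Theorem 6.22]{HX} bounds $K$ and $B$ by a multiple of $A^{2^{3-d}}$. Proposition \ref{reverse} replaces this by $A^2$.

\subsubsection{Movable classes}
For a pseudo-effective class $\alpha$, put $\nd(\alpha)=\max\{k:\langle\alpha^k\rangle\neq0\}$, where $\langle-\rangle$ is the positive product. On nef classes, the Hodge index theorem implies that $\nd$ is submodular and that it governs the vanishing of products. Hu and Xiao proposed three statements about movable classes \cite[Conjectures 4.4, 4.3 and 4.10]{HX}. We answer them in this order.

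\begin{thrmx}\label{D}\
\begin{enumerate}
\item Let $\varphi:X\to Y$ be a surjective holomorphic map with connected fibres between compact K\"ahler manifolds, with $1\leq k=\dim Y<\dim X$. Let $\omega_Y$ be a K\"ahler class on $Y$. There are K\"ahler modifications $\pi:X'\to X$ and $Y'\to Y$, and a holomorphic lift $\varphi':X'\to Y'$ of $\varphi$, with the following property. Every movable class $\alpha$ on $X$ with $(\varphi^*\omega_Y)^k\cdot\alpha=0$ has the form
$$\alpha=\pi_*\langle\varphi'^*\beta\rangle$$
for a pseudo-effective class $\beta$ on $Y'$.
\item There is a smooth projective threefold with a nef class $M_1$ and a movable class $M_2$ such that $\nd(M_1)=\nd(M_2)=1$ and $\nd(M_1+M_2)=3$.
\item There is a smooth projective fourfold with movable classes $L_1,\dots,L_4$ such that $\nd(\sum_{i\in I}L_i)\geq|I|$ for every $I$, but $\langle L_1L_2L_3L_4\rangle=0$.
\end{enumerate}
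\end{thrmx}

For divisor classes on projective varieties, part (1) is due to Lehmann \cite{Leh}. Our proof adapts his use of flattening, and Nakayama's treatment of degenerate divisors \cite{Nak}, to currents.

\subsection{Related work and scope}
The proof of Theorem \ref{B} inserts one test class at a time. This device goes back to Fenchel, and it was used for stability by Schneider \cite{Sch} and in \cite{HX}. The new points are the closed form (\ref{diskant}), the converse in Theorem \ref{A}, and the optimality. The repeated squaring in the proof of Theorem \ref{C} resembles Sturm's worst-case example for error bounds in semidefinite programming \cite{Stu}. It was already known that some Lorentzian polynomials violate inequalities valid on varieties, namely the sharp reverse Khovanskii--Teissier and correlation inequalities; see \cite{Huh,HMWX}.

Two questions are not settled here. We do not treat the absolute conjecture \cite[Conjecture 6.26]{HX}, which concerns $\Omega=[X]$ and the pseudo-effective order. Theorem \ref{C} does not contradict it. We also do not determine the optimal exponent within the smaller family of Bergman classes.

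\subsection{Organization}
Section \ref{pre} collects the standard facts that we need. Theorem \ref{A} is proved in Section \ref{pat}, Theorem \ref{B} in Section \ref{stab}, and Theorem \ref{C} in Section \ref{opt}. Section \ref{mov} contains the proof of Theorem \ref{D} and is independent of Sections \ref{pat}--\ref{opt}.

\section{Preliminaries}\label{pre}

\subsection{Consequences of the Hodge index theorem}
Let $\Omega$ be Lorentzian and let $\Gamma$ be a product of $d-2$ nef classes. By continuity, the form $(xz\Gamma)$ has at most one positive eigenvalue. So, whenever $(y^2\Gamma)>0$, the form
\begin{equation}\label{psd}
[x,z]=\frac{(xy\Gamma)(zy\Gamma)}{(y^2\Gamma)}-(xz\Gamma)\quad\text{is positive semidefinite.}
\end{equation}
In particular, $(xy\Gamma)=0$ implies $(x^2\Gamma)\leq0$. The usual iteration (see \cite[Section 1.6]{Laz}) gives
\begin{equation}\label{KT}
(x_1\cdots x_d)\geq|x_1|^{1/d}\cdots|x_d|^{1/d}
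\end{equation}
for nef classes $x_i$. Thus a product of $d$ classes that are nef and big on $\Omega$ is positive, and patterns are well defined.

\subsection{Cycles in products of projective spaces}
Let $X=(\mathbb P^d)^m$. Its nef cone is generated by the hyperplane classes $H_1,\dots,H_m$. Given real numbers $c_I$, indexed by $I\in\mathbb Z_{\geq0}^m$ with $|I|=d$, put
$$\Omega_c=\sum_Ic_I\,[\mathbb P^{I_1}\times\dots\times\mathbb P^{I_m}],\qquad f_c(x)=\sum_I\frac{d!}{I!}\,c_I\,x^I.$$
On $\Omega_c$ we have $(H^I)=c_I$ and $|\sum x_iH_i|=f_c(x)$.

\begin{defn}
The array $c$ is \emph{admissible} if all $c_I$ are positive and, for every $J$ with $|J|=d-2$, the matrix $(c_{J+e_i+e_j})_{i,j}$ has signature $(+,-,\dots,-)$.
\end{defn}

This says that $f_c$ is strictly Lorentzian in the sense of Br\"and\'en and Huh. Their Lorentzian polynomials are the limits of such polynomials. We use two facts from \cite[Section 2]{BH}:
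\begin{itemize}
\item A product of linear forms with nonnegative coefficients is Lorentzian.
\item A derivative of a Lorentzian polynomial along a nonnegative vector is Lorentzian.
\end{itemize}

\begin{lem}\label{adm}
If $c$ is admissible, then $\Omega_c$ is a strictly Lorentzian class.
\end{lem}

\begin{proof}
Products of K\"ahler classes on $\Omega_c$ are clearly positive. Fix K\"ahler classes $\omega_3,\dots,\omega_d$, viewed as positive vectors. By the second fact, the quadratic form $Q_c=D_{\omega_3}\cdots D_{\omega_d}f_c$ has at most one positive eigenvalue. It takes positive values, so it has exactly one.

The linear map $c\mapsto Q_c$ is onto the space of quadratic forms, and admissibility is an open condition. Hence every quadratic form near $Q_c$ has exactly one positive eigenvalue. This forces $Q_c$ to be nondegenerate.
\end{proof}

\subsection{Zariski decomposition and positive products}\label{zar}
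A pseudo-effective class $\alpha$ on a compact K\"ahler manifold has a divisorial Zariski decomposition $\alpha=\langle\alpha\rangle+\{N(\alpha)\}$. Here $\langle\alpha\rangle$ is movable and $N(\alpha)$ is an effective divisor. We use the following standard properties \cite{Bou,Nak,BFJ}.
\begin{enumerate}
\item We have $N(\alpha)=0$ exactly when $\alpha$ is movable. In that case $\alpha$ is pseudo-effective on every prime divisor, and $N(\alpha+\{D\})\leq D$ for every effective divisor $D$.
\item Let $\pi$ be a modification. Then $\pi_*N(\pi^*\alpha)=N(\alpha)$. If $\alpha$ is nef and $E$ is effective and $\pi$-exceptional, then $\langle\pi^*\alpha+\{E\}\rangle=\pi^*\alpha$.
\item Positive products depend only on the positive parts of the factors. They agree with ordinary products on nef classes, and $\langle\alpha_1\cdots\alpha_p\rangle=\pi_*\langle\pi^*\alpha_1\cdots\pi^*\alpha_p\rangle$.
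\end{enumerate}

\section{Patterns on a Lorentzian class}\label{pat}

In this section we prove Theorem \ref{A}.

\subsection{Necessity}
Fix $k,i$ with $k+i\leq d-2$, and put $\Gamma=\alpha^i\beta^{d-2-k-i}\gamma_1\cdots\gamma_k$ and $\rho=\rho_{k+1,i}$. Then
$$\rho_{k,i}=\frac{(\alpha\beta\Gamma)}{(\beta^2\Gamma)},\qquad
\rho_{k,i+1}=\frac{(\alpha^2\Gamma)}{(\alpha\beta\Gamma)},\qquad
\rho=\frac{(\alpha\gamma_{k+1}\Gamma)}{(\beta\gamma_{k+1}\Gamma)}.$$
The first two formulas give
\begin{equation}\label{square}
((\alpha-\rho\beta)^2\Gamma)=\rho\,(\alpha\beta\Gamma)\left(\frac{\rho_{k,i+1}}{\rho}+\frac{\rho}{\rho_{k,i}}-2\right).
\end{equation}
The third says that $((\alpha-\rho\beta)\gamma_{k+1}\Gamma)=0$. Since $(\gamma_{k+1}^2\Gamma)>0$, the left side of (\ref{square}) is nonpositive by (\ref{psd}). This is (\textbf{P}).

\subsection{Sufficiency}
Let $(\rho_{k,i})$ be a positive array that satisfies (\textbf{P}) strictly. For $a+b+k=d$ and $q>0$, put
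$$p_{k,a}=\prod_{i<a}\rho_{k,i},\qquad c_{a,b,k}=q^{k^2}p_{k,a},$$
where an empty product is $1$. On $\Omega_c$ in $(\mathbb P^d)^3$, take $\alpha=H_1$, $\beta=H_2$ and $\gamma_1=\dots=\gamma_{d-1}=\gamma=H_3$. Their pattern is $(\rho_{k,i})$ for every $q$. By Lemma \ref{adm}, it is enough to show that $c$ is admissible when $q$ is small.

Let $a+b+k=d-2$. Divide the form $(xy\,\alpha^a\beta^b\gamma^k)$ by $q^{k^2}$, and use the basis $\alpha,\ \beta,\ \gamma'=q^{-2k-1}\gamma$. The resulting matrix is
$$\begin{pmatrix}
p_{k,a+2}&p_{k,a+1}&p_{k+1,a+1}\\
p_{k,a+1}&p_{k,a}&p_{k+1,a}\\
p_{k+1,a+1}&p_{k+1,a}&q^2p_{k+2,a}
\end{pmatrix}.$$
Let $Q$ be the form given by this matrix at $q=0$. It has signature $(+,-)$ on the plane spanned by $\beta$ and $\gamma'$. The vector $x=\alpha-\rho_{k+1,a}\beta$ is orthogonal to $\gamma'$, and $Q(x,x)<0$ by (\ref{square}). Since $Q(\gamma',\gamma')=0$, we may add a multiple of $\gamma'$ to $x$ without changing these two properties, and so make $x$ orthogonal to $\beta$ as well. Thus $Q$ has signature $(+,-,-)$, and the same holds for small $q>0$.

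Finally, the left side of (\textbf{P}) is a convex function of the numbers $\log\rho_{k,i}$, and $\log\rho_{k,i}=-2i-k$ is a strict solution. So the solution set is convex in these coordinates, and the strict solutions are dense in it. This proves Theorem \ref{A}. \qed

\section{Stability estimates}\label{stab}

\subsection{From one row to the next}
Let $\tau\in[0,1)$ denote the right side of (\ref{diskant}). It is symmetric in $\alpha,\beta$ and does not change when either class is rescaled.

\begin{prop}\label{rows}
Rescale $\alpha$ so that $\rho_{0,0}\,\rho_{0,d-1}=1$, and define $\lambda_k\geq1$ by
$$\frac{\lambda_k-1}{\lambda_k+1}=\tau^{2^{-k}}.$$
Then, for every choice of the classes $\gamma_j$, row $k$ of the pattern lies in $[\lambda_k^{-1},\lambda_k]$.
\end{prop}

\begin{proof}
Row $0$ is nonincreasing, since $(s_i)$ is log-concave. Its first entry is $\sqrt{s_1s_{d-1}/(s_0s_d)}=\lambda_0$, and its last entry is $\lambda_0^{-1}$.

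Suppose that the claim holds for row $k$, and let $\rho$ be an entry of row $k+1$. By (\textbf{P}), we have $\rho+\rho^{-1}\leq2\lambda_k$. Therefore
$$\left(\frac{\rho-1}{\rho+1}\right)^2=\frac{\rho+\rho^{-1}-2}{\rho+\rho^{-1}+2}\leq\frac{\lambda_k-1}{\lambda_k+1}=\left(\frac{\lambda_{k+1}-1}{\lambda_{k+1}+1}\right)^2,$$
which means that $\rho\in[\lambda_{k+1}^{-1},\lambda_{k+1}]$.
\end{proof}

\begin{lem}\label{tau}
We have $\tau\leq dK/4$ and $\tau\leq d\,2^{d-1}\sigma B$. In particular, $\tau^{2^{1-d}}\leq2\,\mathcal D^{2^{1-d}}$.
\end{lem}

\begin{proof}
For the first inequality we may assume that $s_0=s_d=1$. Then $s_{d-1}=1+K$, and log-concavity gives $s_1\leq s_{d-1}^{d-1}$. Hence
$$\tau=\tanh\left(\tfrac14\log(s_1s_{d-1})\right)\leq\tfrac d4\log(1+K)\leq\tfrac d4K.$$

The second inequality is symmetric in $\alpha,\beta$, so we may assume that $a=|\alpha|^{1/d}\geq b=|\beta|^{1/d}$. We have $s_i\geq a^ib^{d-i}$ for all $i$, and $s_{d-1}=(1+K)a^{d-1}b$. Expanding $|\alpha+\beta|$ gives
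$$(1+B)^d\geq1+\frac{dK\,a^{d-1}b}{(a+b)^d}\geq1+x,\qquad x=\frac{4\tau}{2^d\sigma}\in[0,1].$$
So $B\geq\frac1d\log(1+x)\geq\frac{x}{2d}$, which is the second inequality. The last assertion follows from $d\,2^{d-1}\leq2^{2^{d-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The quantities $r/R$, $A$ and $F_\Omega$ do not change under rescaling. Normalize as in Proposition \ref{rows}, and apply it to row $d-1$ with K\"ahler classes $\gamma_j$. Passing to nef limits, we get
$$\lambda_{d-1}^{-1}\beta\preceq\alpha\preceq\lambda_{d-1}\beta.$$
Thus $\sqrt{R/r}\leq\lambda_{d-1}$, which is (\ref{diskant}).

For $\lambda\geq1$ we have $1-\lambda^{-2}\leq4\frac{\lambda-1}{\lambda+1}$. Hence
$$1-\frac rR\leq1-\lambda_{d-1}^{-2}\leq4\,\tau^{2^{1-d}}.$$
Taking all $\gamma_j=\omega$ in row $d-2$, we find in the same way
$$A^2=1-\frac{\rho_{d-2,1}}{\rho_{d-2,0}}\leq1-\lambda_{d-2}^{-2}\leq4\,\tau^{2^{2-d}}.$$

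Finally, rescale so that $|\alpha|=|\beta|$. Testing against $\alpha^{d-1}$ and $\beta^{d-1}$ shows that $r\leq1\leq R$. So $\gamma=r\beta$ is allowed in the definition of $F_\Omega$, and
$$F_\Omega\leq1-r^d\leq d\left(1-\frac rR\right).$$
Lemma \ref{tau} now gives the three estimates.
\end{proof}

\subsection{The reverse estimate}
In the other direction there is no loss in the exponent. As in \cite[Theorem 6.22]{HX}, the constant depends on the position of $\alpha$ and $\beta$ relative to $\omega$.

\begin{prop}\label{reverse}
Let $\Omega$ be Lorentzian of dimension $d$, and normalize the K\"ahler class by $|\omega|=1$. Let $\alpha,\beta$ be nef. Suppose that $\lambda\geq1$ is such that $\lambda\omega-\alpha$ and $\lambda\omega-\beta$ are nef and $|\alpha|,|\beta|\geq\lambda^{-1}$. Then
$$K,\ B\leq C(d,\lambda)\,A^2.$$
\end{prop}

\begin{proof}
We write $C$ for constants depending only on $d$ and $\lambda$. Let
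$$\mathcal G=\{\alpha,\ \beta,\ 2\lambda\omega-\alpha,\ 2\lambda\omega-\beta\}.$$
By (\ref{KT}) and monotonicity, every product of $d$ classes from $\mathcal G\cup\{\omega\}$ lies between $\lambda^{-1}$ and $(2\lambda)^d$. Choose $\delta=\alpha-\rho\beta$ with $(\delta\omega^{d-1})=0$. For every product $\Gamma$ of $d-2$ classes,
\begin{equation}\label{disc}
(\alpha\beta\Gamma)^2-(\alpha^2\Gamma)(\beta^2\Gamma)=(\delta\beta\Gamma)^2-(\delta^2\Gamma)(\beta^2\Gamma).
\end{equation}
Let $l_j$ and $q_j$ be the largest absolute values of $(\delta\,G\,\omega^{d-1-j})$ and $(\delta^2G\,\omega^{d-2-j})$ respectively, where $G$ runs over products of $j$ members of $\mathcal G$. Then $l_0=0$. Since $(\delta^2\omega^{d-2})\leq0$, identity (\ref{disc}) gives $q_0\leq CA^2$.

Apply the Cauchy--Schwarz inequality to (\ref{psd}), with $y=\omega$, $\Gamma=G\omega^{d-2-j}$, $x=\delta$ and $z\in\mathcal G$. This gives
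$$l_{j+1}\leq C\,(l_j+\sqrt{q_j}),\qquad 0\leq j\leq d-2.$$
Next, let $j\leq d-3$ and $z\in\mathcal G$, and put $z'=2\lambda\omega-z\in\mathcal G$. By (\ref{psd}), both $(\delta^2Gz\,\omega^{d-3-j})$ and $(\delta^2Gz'\omega^{d-3-j})$ are at most $Cl_{j+1}^2$. Their sum is at least $-2\lambda q_j$. Hence
$$q_{j+1}\leq C\,(q_j+l_{j+1}^2).$$

By induction, $l_{d-1}\leq CA$ and $q_{d-2}\leq CA^2$. By (\ref{disc}) again, $s_i^2-s_{i-1}s_{i+1}\leq CA^2$ for $1\leq i\leq d-1$. So the second differences of $\log s_i$ lie in $[-CA^2,0]$. Since $A\leq1$, it follows that $s_i\leq(1+CA^2)\,s_d^{i/d}s_0^{1-i/d}$ for all $i$. This bounds both $K$ and $B$.
\end{proof}

\section{Optimality of the exponent}\label{opt}

In this section we prove Theorem \ref{C}.

For $d=2$, take $\Omega=[\mathbb P^1\times\mathbb P^1]$ in $\mathbb P^2\times\mathbb P^2$, and
$$\alpha=(1+\varepsilon)H_1+(1-\varepsilon)H_2,\qquad\beta=(1-\varepsilon)H_1+(1+\varepsilon)H_2.$$
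Then $K$ and $B$ are of order $\varepsilon^2$, while $A$, $1-r/R$ and $F_\Omega$ are of order $\varepsilon$.

From now on $d\geq3$. We start with a Lorentzian polynomial in three variables, and we split its first variable into two almost equal classes $\alpha$ and $\beta$.

\subsection{The initial polynomial}
The inequalities in the next lemma will prevent the two auxiliary classes from contributing to a large common lower bound of $\alpha$ and $\beta$.

\begin{lem}\label{base}
There is an admissible array $(g_{e,j,l})_{e+j+l=d}$ such that
\begin{equation}\label{gap}
\begin{aligned}
\frac{g_{d-1,1,0}}{g_{d,0,0}}&<\frac12\left(\frac{g_{0,d,0}}{g_{1,d-1,0}}+\frac{g_{0,1,d-1}}{g_{1,0,d-1}}\right),\\
\frac{g_{d-1,0,1}}{g_{d,0,0}}&<\frac12\left(\frac{g_{0,d-1,1}}{g_{1,d-1,0}}+\frac{g_{0,0,d}}{g_{1,0,d-1}}\right).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
First consider the array of the polynomial
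$$f=(x_0+x_1)(x_0+x_2)(4x_0+x_1+x_2)^{d-2}.$$
The left sides of (\ref{gap}) are the values of $\frac1d\partial_1\log f$ and $\frac1d\partial_2\log f$ at $(1,0,0)$. Both equal $\frac{d+2}{4d}$.

The differential of $f$ at $(0,1,0)$ is a positive multiple of $dx_0+dx_2$. At $(0,0,1)$ it is a positive multiple of $dx_0+dx_1$. So the denominators in (\ref{gap}) are positive, and both right sides equal $\frac12$.

Since $d\geq3$, we have $\frac{d+2}{4d}<\frac12$. The polynomial $f$ is Lorentzian, so its array is a limit of admissible arrays. Any sufficiently close admissible array satisfies (\ref{gap}).
\end{proof}

\subsection{Splitting a class}
Fix such an array $g$. For $\Lambda\geq1$ and $0<\varepsilon<1/\Lambda$, define
$$\eta_{d-1}=\varepsilon,\qquad\eta_k=\Lambda\,\eta_{k+1}^2\quad(0\leq k\leq d-2).$$
Then $\Lambda\eta_k=(\Lambda\varepsilon)^{2^{d-1-k}}$, and so $\eta_0\leq\eta_1\leq\dots\leq\eta_{d-1}$. For $a+b+j+l=d$, put
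\begin{equation}\label{split}
c_{a,b,j,l}=g_{a+b,j,l}\cdot
\begin{cases}
1-\eta_{j+l}\,(a-b)^2&\text{if }j+l\leq d-2,\\[2pt]
1-\varepsilon\,(a-b)\,\dfrac{j-l}{d-1}&\text{if }j+l=d-1,\\[6pt]
1&\text{if }j+l=d.
\end{cases}
\end{equation}
Let $\Omega_\varepsilon=\Omega_c$ in $(\mathbb P^d)^4$, and write $\alpha,\beta,\gamma_1,\gamma_2$ for $H_1,H_2,H_3,H_4$.

\begin{prop}\label{lor}
If $\Lambda$ is large enough and $\varepsilon$ is then small enough, the array $c$ is admissible. Hence $\Omega_\varepsilon$ is effective and strictly Lorentzian.
\end{prop}

\begin{proof}
In this proof, all constants depend only on $g$, and not on $\Lambda$ or $\varepsilon$. The entries of $c$ are positive for small $\varepsilon$.

Fix $a+b+j+l=d-2$. Put $k=j+l$, $\delta=\frac12(\alpha-\beta)$ and
$$Q(x,y)=(x\,y\,\alpha^a\beta^b\gamma_1^j\gamma_2^l).$$
Let $W$ be the span of $\alpha,\gamma_1,\gamma_2$. The matrix of $Q|_W$ differs by $O(\varepsilon)$ from the matrix attached to $g$ and the index $(a+b,j,l)$. So, for small $\varepsilon$, it has signature $(+,-,-)$ and a bounded inverse.

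With $t=a-b$, formula (\ref{split}) gives
\begin{equation}\label{neg}
Q(\delta,\delta)=-\tfrac14\,g_{a+b+2,j,l}\,\eta_k\left((t+2)^2-2t^2+(t-2)^2\right)=-2\,g_{a+b+2,j,l}\,\eta_k.
\end{equation}
It also gives $Q(\delta,\alpha)=O(\eta_k)$ and $Q(\delta,\gamma_i)=O(\eta_{k+1})$.

Let $\delta'$ be the $Q$-orthogonal projection of $\delta$ to $W^\perp$. By the estimates above, there are constants $c_1,C_1>0$ such that
$$Q(\delta',\delta')\leq-c_1\eta_k+C_1\eta_{k+1}^2=(C_1-c_1\Lambda)\,\eta_{k+1}^2.$$
This is negative when $\Lambda>C_1/c_1$. Then $Q$ has signature $(+,-,-,-)$. Thus $c$ is admissible, and Lemma \ref{adm} applies.
\end{proof}

\subsection{Computing the deficits}
We now fix $\Lambda$ as in Proposition \ref{lor} and let $\varepsilon$ tend to $0$.

\subsubsection{The deficits $K$ and $B$}
We have $s_i=g_{d,0,0}\left(1-\eta_0(2i-d)^2\right)$. Hence $|\alpha|=|\beta|>0$, and
$$K,\ B=O(\eta_0)=O(\varepsilon^{2^{d-1}}).$$

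\subsubsection{The deficit $A$}
Expand $\Gamma=\omega^{d-2}$ into monomials. By (\ref{neg}), every monomial contributes a negative amount to $(\delta^2\Gamma)$. The monomial $\gamma_1^{d-2}$ contributes $-2g_{2,d-2,0}\Lambda\varepsilon^2$. Moreover,
$$(\alpha\beta\Gamma)^2-(\alpha^2\Gamma)(\beta^2\Gamma)=4\left((\delta\beta\Gamma)^2-(\delta^2\Gamma)(\beta^2\Gamma)\right).$$
Both $(\beta^2\Gamma)$ and $(\alpha\beta\Gamma)$ have positive limits as $\varepsilon\to0$. Therefore $A\geq c\,\varepsilon$.

\subsubsection{The radii}
Consider the linear forms
$$t_1(x)=\frac{(x\,\gamma_1^{d-1})}{g_{1,d-1,0}},\qquad t_2(x)=\frac{(x\,\gamma_2^{d-1})}{g_{1,0,d-1}}.$$
They are increasing for the order $\preceq$. By (\ref{split}),
\begin{equation}\label{tests}
t_1(\alpha)=t_2(\beta)=1-\varepsilon,\qquad t_1(\beta)=t_2(\alpha)=1+\varepsilon.
\end{equation}
So $r\leq\frac{1-\varepsilon}{1+\varepsilon}$ and $R\geq\frac{1+\varepsilon}{1-\varepsilon}$, and in particular $1-r/R\geq\varepsilon$.

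\subsubsection{The asymmetry index}
Put $t=\frac12(t_1+t_2)$ and $p(x)=(x\,\alpha^{d-1})/|\alpha|$. Then
$$t(\alpha)=t(\beta)=p(\alpha)=1,\qquad p(\beta)=1+K.$$
The numbers $t(\gamma_1)$ and $t(\gamma_2)$ are the right sides of (\ref{gap}). The numbers $p(\gamma_1)$ and $p(\gamma_2)$ tend to the left sides as $\varepsilon\to0$. Since $\alpha,\beta,\gamma_1,\gamma_2$ generate the nef cone, for small $\varepsilon$ we get
$$p\leq(1+K)\,t\quad\text{on the nef cone.}$$

Let $\gamma$ be a nef class with $\gamma\preceq\alpha$ and $\gamma\preceq\beta$. By (\ref{tests}), $t_1(\gamma)\leq1-\varepsilon$ and $t_2(\gamma)\leq1-\varepsilon$. By (\ref{KT}),
$$\frac{|\gamma|}{|\beta|}=\frac{|\gamma|}{|\alpha|}\leq p(\gamma)^d\leq\left((1+K)(1-\varepsilon)\right)^d\leq1-\varepsilon.$$
The last step holds for small $\varepsilon$ because $K=O(\varepsilon^4)$. Hence $F_{\Omega_\varepsilon}\geq\varepsilon$, and Theorem \ref{C} is proved. \qed

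\begin{rmk}\label{slip}
The proof of \cite[Proposition 6.17]{HX} uses the inequality $s_k-1\geq\sqrt{s_k^2-s_{k-1}s_{k+1}}$ when $s_0=s_d=1$. What holds is $s_k^2-1\geq s_k^2-s_{k-1}s_{k+1}$. This costs one more square root, and it explains the difference between $2^{d-2}$ there and $2^{d-1}$ here.
\end{rmk}

\begin{rmk}
For nef divisor classes of equal positive volume on an irreducible projective variety, Diskant's inequality \cite{BFJ} gives
$$(1-r)^d\leq(1+K)^{d/(d-1)}-1.$$
This condition passes to limits. Since $2^{d-1}>d$ for $d\geq3$, it fails on $\Omega_\varepsilon$ for small $\varepsilon$. So $\Omega_\varepsilon$ is not a limit of positive multiples of classes of irreducible subvarieties, and Diskant's inequality cannot be deduced from (\textbf{HIT}) even up to a constant.
\end{rmk}

\section{Movable classes}\label{mov}

In this section, products are ordinary cup products, and a divisor also denotes its class.

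\subsection{The kernel face of a fibration}

\begin{proof}[Proof of Theorem \ref{D} (1)]
By Hironaka's flattening theorem \cite{Hir} and resolution of singularities, we can choose $\pi:X'\to X$ and $\varphi':X'\to Y'$ with the following property: every prime divisor of $X'$ whose image in $Y'$ has codimension at least two is $\pi$-exceptional. The map $\varphi'$ has connected fibres. Let $n=\dim X$. Fix a K\"ahler form $\omega$ on $X'$, and let $L$ be the pullback of a K\"ahler form on $Y'$.

Put $\alpha'=\langle\pi^*\alpha\rangle$. Then $\pi_*\alpha'=\alpha$ by Section \ref{zar}. The class of $L^k$ is a positive multiple of $\pi^*(\varphi^*\omega_Y)^k$. Both $\alpha'$ and $\pi^*\alpha-\alpha'$ are pseudo-effective, so $\alpha'\cdot L^k\cdot\omega^{n-k-1}=0$.

\smallskip
\textbf{Step 1: descent up to a vertical divisor.}
Let $T$ be a closed positive current in $\alpha'$. The positive measure $T\wedge L^k\wedge\omega^{n-k-1}$ has mass zero, so it vanishes.

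Over the set $Y^\circ$ of regular values, choose local coordinates $(y,z)$ with $\varphi'(y,z)=y$. The coefficients of $dz_i\wedge d\bar z_j$ in $T$ are then zero. By positivity, so are the mixed coefficients. Since $T$ is closed, the remaining coefficients do not depend on $z$. The fibres are connected, so $T$ is the pullback of a current over $Y^\circ$. That current is the restriction of
$$S=v^{-1}\varphi'_*(T\wedge\omega^{n-k}),$$
where $v$ is the integral of $\omega^{n-k}$ over a smooth fibre. Note that $S$ is closed and positive on all of $Y'$.

The current $T-\varphi'^*S$ is closed, has order zero, and is supported over $Y'\setminus Y^\circ$. By the support theorem, it equals $[D]$ for a real divisor $D$, none of whose components dominates $Y'$.

For each prime divisor $Z\subset Y'\setminus Y^\circ$, we add a real multiple of $[Z]$ to $S$ and change $D$ accordingly, so as to arrange the following:
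\begin{quote}
$(*)$ along the components of $\varphi'^*Z$ that dominate $Z$, the coefficients of $D$ are nonnegative, and at least one of them is zero.
\end{quote}
The new current $S$ is still positive. Indeed, write $S=S_0+m[Z]$, where $S_0$ puts no mass on $Z$, and let $E$ be a component as in $(*)$ with coefficient zero. The generic Lelong number of $T$ along $E$ is $m$ times the multiplicity of $E$ in $\varphi'^*Z$. Hence $m\geq0$.

Let $\beta$ be the class of $S$. Write $D=D^+-D^-$, where $D^\pm$ are effective and have no common component. Then
\begin{equation}\label{vertical}
\alpha'=\varphi'^*\beta+D^+-D^-.
\end{equation}
By $(*)$, the image of $D^-$ has codimension at least two. So $D^-$ is $\pi$-exceptional.

\smallskip
\textbf{Step 2: the divisor $D^+$ is zero.}
Suppose not, and let $e=\dim\varphi'(\Supp D^+)$. Then $e\leq k-1\leq n-2$. By the mixed Hodge index theorem \cite{DN}, the form
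$$q(x,y)=x\cdot y\cdot L^e\cdot\omega^{n-2-e}$$
has exactly one positive eigenvalue. By the choice of $e$,
$$q(D^+,L)=q(D^+,\varphi'^*\beta)=0,\qquad q(D^+,\omega)>0,\qquad q(L,\omega)>0.$$
We have $q(D^+,D^-)\geq0$, and $q(D^+,\alpha')\geq0$ because $\alpha'$ is movable. So (\ref{vertical}) gives $q(D^+,D^+)\geq0$.

Modulo the radical of $q$, the vectors $D^+$ and $L$ are therefore nonzero, orthogonal, and of nonnegative square. In a space of signature $(+,-,\dots,-)$, two such vectors are isotropic and proportional. The equality $q(L,L)=0$ forces $e=k-1$. Proportionality then gives
\begin{equation}\label{orth}
q(D^+,E)=0\quad\text{for every prime divisor $E$ that does not dominate $Y'$,}
\end{equation}
since $q(L,E)=0$ for such $E$.

Choose a prime divisor $Z\subset\varphi'(\Supp D^+)$. By $(*)$, some of the components of $\varphi'^*Z$ that dominate $Z$ lie in $\Supp D^+$, and some do not. These components cover the fibre over a general point of $Z$, and that fibre is connected. So there is a component $E\not\subset\Supp D^+$ such that $E\cap\Supp D^+$ dominates $Z$. Then $q(D^+,E)>0$, which contradicts (\ref{orth}).

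\smallskip
\textbf{Step 3: conclusion.}
We now have $\varphi'^*\beta=\alpha'+D^-$, with $\alpha'$ movable. Hence $N(\varphi'^*\beta)\leq D^-$, and this divisor is $\pi$-exceptional. It follows that
$$\pi_*\langle\varphi'^*\beta\rangle=\pi_*\alpha'=\alpha.\qedhere$$
\end{proof}

\begin{rmk}
The statement of \cite[Conjecture 4.4]{HX} does not mention connected fibres, but they are needed. For example, let $\varphi$ be the projection $(\mathbb P^1)^3\to(\mathbb P^1)^2$ followed by the quotient map to $\mathbb P^2$ that identifies $(x,y)$ with $(y,x)$. Every class $\pi_*\langle\varphi'^*\beta\rangle$ is invariant under the exchange of the first two factors, while $\alpha=H_1$ is not.
\end{rmk}

\subsection{Numerical dimensions}

\begin{proof}[Proof of Theorem \ref{D} (2) and (3)]
Let $\widetilde X$ be the blow-up at the vertex of the quadric cone $\{x_0x_3=x_1x_2\}\subset\mathbb P^4$, with exceptional divisor $E$. It is a $\mathbb P^1$-bundle over $\mathbb P^1\times\mathbb P^1$. Let $N_1,N_2$ be the pullbacks of the two rulings. The pullback of the hyperplane class is $H=N_1+N_2+E$.

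Contracting $E$ along either ruling gives morphisms $\pi_i:\widetilde X\to X_i$ onto the two small resolutions of the cone, which are smooth and projective. We number them so that $N_i$ is the pullback of a nef class on $X_i$. On $X_1$, put $M_i=\pi_{1*}N_i$. Then $M_1$ is nef, $M_2$ is movable, and
$$\pi_1^*M_1=N_1,\qquad\pi_1^*(M_1+M_2)=H,\qquad\pi_1^*M_2=N_2+E.$$
Since $E$ is $\pi_2$-exceptional, Section \ref{zar} gives $\langle\pi_1^*M_2\rangle=N_2$. As $N_i\neq0$ and $N_i^2=0$, we obtain $\nd(M_1)=\nd(M_2)=1$. The class $M_1+M_2$ is big. This proves (2). It contradicts the inequality
$$\nd(L+M+\alpha)-\nd(L+M)\leq\nd(L+\alpha)-\nd(L)$$
of \cite[Conjecture 4.3]{HX}, with $L=0$, $M=M_1$ and $\alpha=M_2$.

For (3), we work on $X_1\times\mathbb P^1$. Let $h$ be the pullback of the class of a point of $\mathbb P^1$, and put
$$L_1=L_2=M_1+h,\qquad L_3=L_4=M_2+h.$$
These classes are movable. As above, the positive parts of their pullbacks to $\widetilde X\times\mathbb P^1$ are the nef classes $N_1+h$ and $N_2+h$. Since $(N_i+h)^2=2N_ih$, each $L_j$ has numerical dimension $2$.

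Any three of the classes $L_j$ include both $M_1+h$ and $M_2+h$, so their sum is big. Thus $\nd(\sum_{i\in I}L_i)\geq|I|$ for every $I$. On the other hand,
$$\langle L_1L_2L_3L_4\rangle=(N_1+h)^2(N_2+h)^2=4N_1N_2h^2=0.\qedhere$$
\end{proof}

\begin{thebibliography}{HMWX26}

\bibitem[Bou04]{Bou} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[BFJ09]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[BH20]{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[DN06]{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

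\bibitem[FMP09]{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A refined Brunn--Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2511--2519.

\bibitem[FX19]{FX} J. Fu and J. Xiao, \emph{Teissier's problem on the proportionality of big and nef classes over a compact K\"ahler manifold}, Algebr. Geom. \textbf{6} (2019).

\bibitem[Hir75]{Hir} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[HX25]{HX} J. Hu and J. Xiao, \emph{Positivity in the shadow of Hodge index theorem}, arXiv:2505.06626v1.

\bibitem[Huh26]{Huh} J. Huh, \emph{Volume polynomials}, arXiv:2601.13249.

\bibitem[HMWX26]{HMWX} J. Huh, M. Micha{\l}ek, B. Wang and J. Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

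\bibitem[Leh15]{Leh} B. Lehmann, \emph{Numerical triviality and pseudo-effective divisors}, J. Pure Appl. Algebra \textbf{219} (2015), 5637--5649.

\bibitem[Nak04]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[Sch90]{Sch} R. Schneider, \emph{A stability estimate for the Aleksandrov--Fenchel inequality, with an application to mean curvature}, Manuscripta Math. \textbf{69} (1990), 291--300.

\bibitem[Stu00]{Stu} J. F. Sturm, \emph{Error bounds for linear matrix inequalities}, SIAM J. Optim. \textbf{10} (2000), 1228--1248.

\bibitem[Tei82]{Tei} B. Teissier, \emph{Bonnesen-type inequalities in algebraic geometry. I. Introduction to the problem}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 85--105.

\end{thebibliography}

\end{document}
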